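\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\PP{\mathbb P}
\def\cX{\mathcal X}\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cP{\mathcal P}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Representation of integers by cyclotomic binary forms: beyond the leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA_d(N)$ be the number of integers $m\le N$ which are values $\Phi_n(x,y)$ of a cyclotomic binary form with $\varphi(n)\ge d$ and $H=\max\{|x|,|y|\}\ge2$. For $d\ge4$, only the leading term of $\cA_d(N)$ was known. For every totient $d\ge24$ we obtain its expansion up to $o(N^{1/d})$. There is a term $C_eN^{2/e}$ for each totient $e$ with $d\le e<2d$, and a last term $D_dN^{1/d}$. For smaller $d$ we obtain all but four of the terms with $e<2d$; in particular we find the second term for every $d\ge6$. The main tool is a bound for the common values of two forms of different degrees. We also prove that, for given $H$, the supremum of $\log(H^{\varphi(n)}/m)$ has exact order $H/(\log H)^{1-1/\pi}$.
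\end{abstract}

\section{Introduction}

\'E.~Fouvry, C.~Levesque and M.~Waldschmidt studied in \cite{FLW} the equation
\begin{equation}\label{eq}
\Phi_n(x,y)=m,\qquad n\ge3,\qquad H:=\max\{|x|,|y|\}\ge2,
\end{equation}
where $\Phi_n(X,Y)=Y^{\varphi(n)}\phi_n(X/Y)$ and $\phi_n$ is the $n$-th cyclotomic polynomial. They bounded its solutions, refining a result of Gy\H{o}ry \cite{G}, and they counted the integers $m$ for which it has a solution. We return to both questions.

Their Theorem 1.1 rests on the inequality $\log(H^{\varphi(n)}/m)\le\varphi(n)\log(2/\sqrt3)$. The right-hand side can be lowered to $O(n^\eps)$, by \cite[Proposition 4.1]{FLW} or \cite[Th\'eor\`eme 1.5]{FW1}. Our first result is a bound which does not involve $n$ and which has the correct order in $H$.

\begin{thm}\label{T:size}
There are absolute constants $c_1,c_2>0$ such that every solution of \eqref{eq} satisfies
$$\varphi(n)\log H\le\log m+c_1\frac{H}{(\log H)^{1-1/\pi}},$$
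while for every sufficiently large $H$ there are infinitely many $n$ with
$$\varphi(n)\log H\ge\log\Phi_n(H,H-1)+c_2\frac{H}{(\log H)^{1-1/\pi}}.$$
\end{thm}

We come to our main subject. A \emph{totient} is a value of $\varphi$, and $d^\dag$ denotes the least totient larger than $d$. Let $\cA_d(N)$ be the number of $m\le N$ for which \eqref{eq} has a solution with $\varphi(n)\ge d$. Theorem 1.3 of \cite{FLW} expands $\cA_2(N)/N$ in negative powers of $\log N$. For $d\ge4$, Lemma 5.1 of \cite{FLW} gives
\begin{equation}\label{tail}
\cA_d(N)=O(N^{2/d}).
\end{equation}
Let $I_e$ be the set of $n\not\equiv2\bmod4$ with $\varphi(n)=e$, and let $A_n$ be the area of the region $\Phi_n\le1$. Put $w_n=1/4$ for $n$ odd, $w_n=1/8$ for $4\mid n$, and
$$C_e=\sum_{n\in I_e}w_nA_n.$$
Building on the work of Stewart and Xiao \cite{SX}, Fouvry and Waldschmidt \cite{FW1} proved that
$$\cA_d(N)=C_dN^{2/d}+O(N^{2/d^\dag})$$
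for every totient $d\ge6$, and the same formula with the error $O(N^{13/32+\eps})$ for $d=4$. When $d^\dag=d+2$ they showed that $\cA_d(N)-C_dN^{2/d}\gg N^{2/d^\dag}$. In their later work on other families \cite{FW2}, the forms of degree $>d$ are again placed in the error term. We determine the contribution of these forms.

\begin{thm}\label{T:main}
Let $d\ge4$ be a totient.

{\rm(i)} If $d\ge24$, then, with the constant $D_d$ given in \eqref{Dd},
$$\cA_d(N)=\sum_{d\le e<2d}C_eN^{2/e}+D_dN^{1/d}+O\Bigl(N^{1/d}\exp\Bigl(-\tfrac16\sqrt{(\log N)/d}\Bigr)\Bigr).$$

{\rm(ii)} If $d\le22$, then, with $\theta_4=3/8$ and $\theta_d=3(dd^\dag)^{-2/3}$ for $d\ge6$,
$$\cA_d(N)=\sum_{d\le e<2d}C_eN^{2/e}+O(N^{\theta_d+\eps}).$$
\end{thm}

\begin{cor}\label{C}
For every totient $d\ge6$ we have $\cA_d(N)-C_dN^{2/d}\sim C_{d^\dag}N^{2/d^\dag}$.
\end{cor}

The term $D_dN^{1/d}$ does occur: we shall see that $D_{24}<-6$. One would like to have (i) for all $d\ge4$, and we do not reach this for the nine totients $d\le22$. In that range, every term of the sum in (ii) exceeds the error term, except when $(d,e)$ is $(4,6)$, $(6,10)$, $(10,18)$ or $(16,30)$; see Table 1.

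To go beyond the leading term, one must know that forms of different degrees have few values in common. For $d<e$, the trivial bound for the number of such values is $O(N^{2/e})$. We prove the following.

\begin{thm}\label{T:common}
Let $F,G\in\Z[X,Y]$ be positive definite forms, irreducible over $\Q$, of degrees $d$ and $e$ with $4\le d\le e\le d^2$. Let $\ell=\operatorname{lcm}(d,e)$. The number of $(x,y,u,v)\in\Z^4$ with $F(x,y)=G(u,v)\le N$ is
$$O\bigl(N^{3(de)^{-2/3}+\eps}+N^{3/\ell+\eps}\bigr).$$
\end{thm}

The proof uses the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, which was extended to general varieties by Broberg \cite{Br} and to weighted hypersurfaces by Xiao \cite{X}. The idea of comparing the auxiliary varieties attached to neighbouring moduli is Salberger's \cite{Sa}. So is the exponent $3/\sqrt d$ for surfaces, which is the source of $\theta_4$. We carry out this comparison on a threefold, by means of Ramsey's theorem.

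For completeness we record the corresponding refinement for $d=2$, which follows by a standard contour integration. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)L(s,\chi_{-3})L(s,\chi_{-4})L(s,\chi_{12})$.

\begin{thm}\label{T:two}
With the function $\psi$ defined in \eqref{psi}, we have
$$\cA_2(N)=\int_{1/2}^1\psi(\sigma)N^\sigma\,d\sigma+O(N^{\Theta+\eps}).$$
\end{thm}

Expanding $\psi$ at $\sigma=1$ gives the series of \cite[Theorem 1.3]{FLW}. The recent preprint \cite{O} shows that no Dirichlet $L$-function vanishes for $\Re s>7/8$, which makes the error $O(N^{7/8+\eps})$. Nothing else below depends on \cite{O}.

Implied constants may depend on $\eps$, on the degrees and on the forms, except in \S\ref{S:size}, where they are absolute.

\section{Pairs of positive definite binary forms}

In this section and the next, $F$ and $G$ are positive definite, irreducible over $\Q$, and of degrees $4\le d\le e$. Write
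$$g=\gcd(d,e),\qquad d=gd',\qquad e=ge',\qquad \ell=de/g.$$
The threefold $\cX\subset\mathbb A^4$ with equation $F(X,Y)=G(U,V)$ is stable under the action
$$t\cdot(x,y,u,v)=(t^{e'}x,t^{e'}y,t^{d'}u,t^{d'}v)$$
of the multiplicative group. A closed subset stable under this action is called a \emph{cone}. Since $\cX$ is singular only at the origin, it is geometrically irreducible.

A \emph{solution of value} $m$ is a point $z\in\Z^4$ with $F(x,y)=G(u,v)=m>0$. It is \emph{primitive} if $p^{-1}\cdot z\notin\Z^4$ for every prime $p$. If $z$ is primitive, the solutions in its orbit are the points $t\cdot z$ with $t\in\Z\setminus\{0\}$, and their values are $t^\ell m$. In particular, an orbit contains at most two primitive solutions.

Give $X,Y$ the weight $1/d$ and $U,V$ the weight $1/e$. As the forms are definite, a monomial of weight $k$ is $O(N^k)$ at every solution of value $\le N$.

By a \emph{variety} we mean a closed subset of $\cX$ defined and irreducible over $\Q$. For a variety $Z$ of dimension $r$, let $h_Z(k)$ be the dimension of the space of functions on $Z$ given by polynomials of weight $\le k$. Define $\delta(Z)$ by
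$$h_Z(k)\sim\delta(Z)k^r/r!\qquad(k\to\infty).$$
For example $\delta(\cX)=d^2e^2$. The same definition applies to any quotient of $\Q[X,Y,U,V]$ by a homogeneous ideal. Then $\delta$ is the sum of its values on the components of maximal dimension, counted with multiplicity.

\begin{lem}\label{L:deg}
Let $Z$ be a variety.

{\rm(i)} If $\dim Z=1$, then $\delta(Z)\ge\min\{d^2,\ell\}$.

{\rm(ii)} If $\dim Z=2$, then $\delta(Z)\ge\min\{d^2e,\ell^2\}$.

{\rm(iii)} If $Z$ is a cone of dimension $2$ with $\delta(Z)<d^2e$, then neither $(x,y)$ nor $(u,v)$ vanishes at a point of $Z\setminus\{0\}$, and $\delta(Z)=j\ell^2$ for a positive integer $j$.
\end{lem}

\begin{proof}
The parts of highest weight of the polynomials vanishing on $Z$ generate a homogeneous ideal. This ideal contains $F-G$ and has the same Hilbert function as the ideal of $Z$. Replacing $Z$ by a component of maximal dimension of this ideal, we may assume that $Z$ is a cone.

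A cone of dimension $1$ is a finite union of closures of orbits. If $(x,y)\ne0$ and $(u,v)\ne0$ on an orbit, its closure has coordinate ring $\overline\Q[t^{d'},t^{e'}]$, with $t$ of weight $1/\ell$. It therefore contributes $\ell$ to $\delta$. The remaining orbits make up the cones
$$\Lambda_1:\ U=V=F=0\qquad\text{and}\qquad\Lambda_2:\ X=Y=G=0.$$
These are irreducible over $\Q$, and $\delta(\Lambda_1)=d^2$, $\delta(\Lambda_2)=e^2$. This proves (i).

Let $\dim Z=2$. The section of $Z$ by a general rational linear form in $U,V$ has $\delta=\delta(Z)/e$. It does not contain $\Lambda_2$, and it contains $\Lambda_1$ if $Z$ does. Hence either $Z\supset\Lambda_1$ and $\delta(Z)\ge d^2e$, or $Z\not\supset\Lambda_1$ and $\delta(Z)/e$ is a multiple of $\ell$. Symmetrically, either $Z\supset\Lambda_2$ and $\delta(Z)\ge de^2$, or $Z\not\supset\Lambda_2$ and $\delta(Z)/d$ is a multiple of $\ell$. If $\delta(Z)<d^2e$, then $\delta(Z)/\ell$ is thus divisible by $d$ and by $e$, hence by $\ell$. This proves (iii) and (ii).
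\end{proof}

Let $Z$ be a geometrically irreducible cone as in (iii). We call $j$ its \emph{index}. The action on $Z\setminus\{0\}$ is free, and the quotient is a projective curve. By counting the orbits in the sections just used, we see that $\xi_1=x/y$ and $\xi_2=u/v$ have degrees $je'$ and $jd'$ on this curve.

Let $C_Z\subset\PP^1\times\PP^1$ be its image under $(\xi_1,\xi_2)$, and let $a\le je'$ and $b\le jd'$ be the degrees of $\xi_1$ and $\xi_2$ on $C_Z$. Denote by $R_F$ and $R_G$ the divisors of the roots of $F$ and $G$ on $\PP^1$. Since $F(x,y)=G(u,v)$ on $Z$ and neither pair of variables vanishes, we have, on the normalisation of $C_Z$,
\begin{equation}\label{div}
\xi_1^*R_F=\xi_2^*R_G,\qquad\text{and so}\qquad ad=be.
\end{equation}

A geometrically irreducible cone $Z$ of dimension $2$, defined over $\Q$, is called \emph{exceptional} if $\delta(Z)<d^2e/2$. When $d=e=4$ we also include those with $\delta(Z)=32$.

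\begin{lem}\label{L:finite}
There are only finitely many exceptional cones.
\end{lem}

\begin{proof}
If $\delta(Z)<d^2e/2$, then $b\le\delta(Z)/(e\ell)<d/2$. Let $\mu_P$ be the multiplicity of $C_Z$ at a point $P$ of $R_F\times R_G$. By \eqref{div}, on each branch through $P$ the two local coordinates vanish to the same order, and $\sum_P\mu_P=ad$. So there are finitely many possibilities for the data $(a,b,(\mu_P))$.

Two distinct curves with the same data would have intersection number
$$2ab\ge\sum\mu_P^2\ge ad,$$
which contradicts $b<d/2$. Hence there are finitely many curves $C_Z$. Each of them comes from finitely many $Z$, because $Z$ is a component of the surface cut out on $\cX$ by the equation of $C_Z$.

If $d=e=4$ and $\delta(Z)=32$, then $Z$ is the cone over a conic on a smooth quartic surface. By a theorem of Colliot-Th\'el\`ene \cite[Theorem 12 and Appendix]{HB}, a smooth surface of degree $d$ in $\PP^3$ contains only finitely many irreducible curves of degree $\le d-2$.
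\end{proof}

\section{The determinant method}

We treat two settings at once, one for counting points and one for counting orbits.

(A) Every variety $Z$ is \emph{admissible}. Its \emph{rank} is $r=\dim Z$, and $\theta(Z)=\delta(Z)^{-1/r}$. Congruences have their usual meaning.

(B) The admissible varieties are those which are cones. The rank is $r=\dim Z-1$, and $\theta(Z)=\frac{r+1}{r}(\ell/\delta(Z))^{1/r}$. Two points are congruent modulo a squarefree $q$ if, for each $p\mid q$, their reductions lie in the same $\mathbb F_p^*$-orbit.

\begin{prop}\label{P:det}
Fix $\theta>0$ and an admissible variety $W$ of rank $r_0\ge1$. Let $\Sigma\subset W$ be a set of solutions of value $\le N$. Suppose that $\theta(Z)\le\theta$ for every geometrically irreducible admissible $Z\subset W$ of positive rank which meets $\Sigma$. Then $\Sigma$ is covered by $O(N^{r_0\theta+\eps})$ points in setting {\rm(A)}, and by $O(N^{r_0\theta+\eps})$ orbits in setting {\rm(B)}.
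\end{prop}

We call a closed set \emph{bounded} if it has $O(1)$ components, each of degree $O(1)$ in the usual sense. By B\'ezout's theorem and the degree bounds for Gr\"obner bases, intersections and singular loci of bounded varieties are bounded. Moreover the ideals of bounded varieties are generated in bounded weight, and only finitely many functions $h_Z$ occur among them. We may assume that $N$ is large.

\begin{lem}\label{L:step}
Let $Z$ be a bounded admissible variety of rank $r\ge1$. There is a bounded closed set $Z^0\subsetneq Z$ such that every $z\in(\Sigma\cap Z)\setminus Z^0$ is a smooth point of $Z$ and has the following property, for some positive integer $J(z)\le N^{O(1)}$. If $q\ge N^{\theta(Z)+\eps}$ is squarefree and prime to $J(z)$, then the points of $\Sigma\cap Z$ congruent to $z$ modulo $q$ lie in a bounded closed set $Z'\subsetneq Z$. In setting {\rm(B)}, $Z^0$ and $Z'$ are cones.
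\end{lem}

\begin{proof}
In setting (B) we use only homogeneous polynomials on $Z$. Let the ideal $I$ of $Z$ be generated in weight $\le k_1=O(1)$. If some polynomial of weight $\le k_1$ outside $I$ vanishes on $\Sigma\cap Z$, we take its zero set on $Z$ for $Z^0$, and there is nothing more to prove. Otherwise, the elements of $I$ of weight $\le k_1$ are the solutions of a linear system with integer coefficients of size $N^{O(1)}$. By Cramer's rule, $I$ then has generators with integer coefficients of size $N^{O(1)}$. In this case let $Z^0$ be the singular locus of $Z$.

Let $z=(x,y,u,v)\in(\Sigma\cap Z)\setminus Z^0$, say with $x\ne0$. We choose $4-r$ polynomials $f_i$ whose Jacobian matrix at $z$ has a nonzero maximal minor. In setting (A) they are generators of $I$. In setting (B) they are $3-r$ generators together with $X-x$; this is possible because the orbit of $z$ lies in $Z$ and is transverse to the hyperplane $X=x$. Let $J(z)$ be the absolute value of $e'x$ times the minor.

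Let $k$ be a large integer. In setting (A), let $M_1,\dots,M_s$ be monomials, chosen by increasing weight, which form a basis modulo $I$ of the polynomials of weight $\le k$. In setting (B), take such a basis in weight exactly $k$. Let $w$ be the sum of the weights of the $M_i$. As $k\to\infty$,
$$\text{(A)}\quad s\sim\frac{\delta(Z)k^r}{r!},\quad w\sim\frac{r}{r+1}ks;\qquad\quad\text{(B)}\quad s\sim\frac{\delta(Z)k^r}{\ell\,r!},\quad w=ks.$$
For (B), note that the weights are the multiples of $1/\ell$, and that $Z$ has nonzero coordinate functions of weights $1/d$ and $1/e$. So the piece of weight $k$ has dimension at least that of any piece of weight $\le k-1$, and the estimate for $s$ follows from that for $h_Z$.

Let $z_1,\dots,z_s\in\Sigma\cap Z$ be congruent to $z$ modulo $q$, and put $\Delta=\det(M_i(z_j))$. Then $\Delta\ll N^w$. Let $p\mid q$. In setting (B), Hensel's lemma allows us to move each $z_j$ by an element of $\Z_p^*$ so that it has first coordinate $x$ and is congruent to $z$ coordinatewise. This multiplies $\Delta$ by a $p$-adic unit.

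In both settings, the $z_j$ are now common zeros of the $f_i$ in $z+p\Z_p^4$. By the implicit function theorem, each $M_i$ is given on this set by a power series with coefficients in $\Z_p$, in $r$ parameters lying in $p\Z_p$. Expanding $\Delta$ by multilinearity gives $p^\nu\mid\Delta$, where $\nu$ is the least possible sum of the degrees of $s$ distinct monomials in $r$ variables. We have
$$\nu\sim\frac{r}{r+1}(r!)^{1/r}s^{1+1/r},$$
so that $w/\nu\to\theta(Z)$ in both settings. Fix $k=O(1)$ with $w/\nu<\theta(Z)+\eps/2$. Then $q^\nu\mid\Delta$ and $|\Delta|<q^\nu$, whence $\Delta=0$. Consequently a nontrivial linear combination of the $M_i$ vanishes at all the points in question, and it defines $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:det}]
Put $k_0=\lceil\theta/\eps\rceil+1$. Let $\cP$ be a set of $K$ primes in $[N^\eps,2N^\eps]$, where $K$ is a constant to be chosen. For $A\subset\cP$, let $q_A$ be the product of the elements of $A$. For $0\le i\le r_0$, for each $A$ with $|A|=k_0+i$ and for each residue class $c$ modulo $q_A$, we define a family $\cF_i(A,c)$ of admissible varieties of rank $\le r_0-i$.

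We start with $\cF_0(A,c)=\{W\}$. For $|B|=k_0+i+1$, let $\mathcal G$ be the union of the $\cF_i(A,c)$ over the subsets $A\subset B$ with $|A|=k_0+i$. Then $\cF_{i+1}(B,c)$ consists of those components of the following sets which meet $\Sigma$:
\begin{itemize}
\item[(a)] the members of $\mathcal G$ of rank $<r_0-i$;
\item[(b)] $Z\cap\tilde Z$, for distinct $Z,\tilde Z\in\mathcal G$ of rank $r_0-i$;
\item[(c)] $Z^0$, for $Z\in\mathcal G$ of rank $r_0-i$;
\item[(d)] for each such $Z$, one set $Z'$ containing the points of $\Sigma\cap Z$ in the class $c$, whenever Lemma \ref{L:step} provides one.
\end{itemize}
The cardinalities of these families and the degrees of their members are bounded independently of $N$ and $K$.

Fix $z\in\Sigma$, and write $\cF_i(A,z)$ for the family attached to its class. We claim the following, for every $i\le r_0$ and every $L$. If $K$ is large enough, independently of $z$ and $N$, there is a set $\cP_i\subset\cP$ of $L$ primes such that $z$ lies on a member of $\cF_i(A,z)$ for all $A\subset\cP_i$ with $|A|=k_0+i$.

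This is clear for $i=0$. Assume it for some $i<r_0$, with $\cP_i$ very large. Colour the subsets $B\subset\cP_i$ of cardinality $k_0+i+1$ according to whether or not $z$ lies on a member of $\cF_{i+1}(B,z)$. Ramsey's theorem gives a monochromatic $\cP'\subset\cP_i$ of any prescribed size. It suffices to exclude the case where $z$ lies on no member of $\cF_{i+1}(B,z)$ for any $B\subset\cP'$.

In that case choose, for each $A\subset\cP'$ with $|A|=k_0+i$, a member $Z_A$ of $\cF_i(A,z)$ containing $z$. By (a), it has rank $r_0-i$. By (b), $Z_A=Z_{A'}$ whenever $|A\cup A'|=|A|+1$. Exchanging primes one at a time, we see that $Z_A=Z$ does not depend on $A$. By (c), $z\notin Z^0$. Having a smooth rational point, $Z$ is geometrically irreducible, and so $\theta(Z)\le\theta$.

Only $O(1)$ primes of $\cP$ divide $J(z)$, with a constant independent of $K$. So if $\cP'$ is large enough, some $B\subset\cP'$ has $q_B$ prime to $J(z)$. As $q_B\ge N^{\theta+\eps}$, (d) yields a member of $\cF_{i+1}(B,z)$ containing $z$. This contradiction proves the claim.

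The case $i=r_0$ shows that $\Sigma$ is covered by the members of the families $\cF_{r_0}(A,c)$. Each of them is a point in setting (A) and the closure of an orbit in setting (B). We have $|W(\mathbb F_p)|\ll p^{\dim W}$, and each nonzero orbit has $\gg p$ elements. Hence $\Sigma$ meets $O(q_A^{r_0})$ classes modulo $q_A$. Since $q_A\ll N^{\theta+5\eps}$ and there are $O(1)$ sets $A$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:common}]
Use setting (A) with $W=\cX$. We have $\theta(\cX)=(de)^{-2/3}$. The hypothesis $e\le d^2$ gives $d^2\ge d\sqrt e\ge(de)^{2/3}$. By Lemma \ref{L:deg}, we may therefore take $\theta=\max\{(de)^{-2/3},1/\ell\}$.
\end{proof}

When $g$ is large we use setting (B) instead.

\begin{prop}\label{P:orbits}
Put $\kappa=\max\{3/\sqrt{gde},\,8/(dg)\}$, except that $\kappa=3/8$ if $d=e=4$. The number of primitive solutions of value $\le N$ outside the exceptional cones is $O(N^{\kappa+\eps})$. The number of those on an exceptional cone of index $j$ is $O(N^{2/(j\ell)+\eps})$.
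\end{prop}

\begin{proof}
In setting (B) we have $\theta(\cX)=3/(2\sqrt{gde})$, and $\theta(Z)=2\ell/\delta(Z)$ in rank $1$. For a non-exceptional $Z$ the latter is at most $4/(dg)$. If $d=e=4$ it is at most $1/6$, since then $\delta(Z)\ge48$. Apply Proposition \ref{P:det} first to $W=\cX$, with $\Sigma$ the set of solutions off the exceptional cones, and then to each exceptional cone.
\end{proof}

\section{On cyclotomic forms}

As $\Phi_{2n}(X,Y)=\Phi_n(X,-Y)$ for odd $n\ge3$, we consider in this section only indices $n\not\equiv2\bmod4$ with $\varphi(n)\ge4$. Let $E_n$ be the set of primitive $n$-th roots of unity. Let $\Gamma_n$ be the group generated by $(x,y)\mapsto(y,x)$, by $(x,y)\mapsto(-x,-y)$ and, if $4\mid n$, by $(x,y)\mapsto(-x,y)$. It preserves $\Phi_n$ and has order $1/w_n$. A solution of $\Phi_n(x,y)=\Phi_{n'}(u,v)$ is \emph{trivial} if $n=n'$ and $(x,y)\in\Gamma_n(u,v)$.

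The first lemma is in \cite[Proposition 4.8 and Corrigendum]{FW1}. We include a short proof.

\begin{lem}\label{L:mob}
If $\gamma\in\mathrm{PGL}_2(\Q)$ maps $E_{n'}$ onto $E_n$, then $n=n'$ and $\gamma(\xi)=\pm\xi^{\pm1}$. The first sign is $+$ unless $4\mid n$.
\end{lem}

\begin{proof}
Complex conjugation gives $\gamma(1/\xi)=1/\gamma(\xi)$ on $E_{n'}$, hence identically. So $\gamma$ permutes $\pm1$. In the coordinate $\omega=(1+\xi)/(1-\xi)$ it therefore reads $\omega\mapsto\lambda\omega^{\pm1}$ with $\lambda\in\Q^*$. The product of the values of $\omega$ on $E_n$ is $\phi_n(-1)/\phi_n(1)$, which is $1$ or the inverse of a prime. The same holds for $n'$. Hence every $p$-adic valuation of $\lambda^{\varphi(n)}$ lies in $[-2,2]$, and $\lambda=\pm1$. This means that $\gamma(\xi)=\pm\xi^{\pm1}$. Finally, $-E_{n'}$ equals $E_{n'}$ if $4\mid n'$, and $E_{2n'}$ if $n'$ is odd.
\end{proof}

The next lemma is proved by the method of Beukers and Smyth \cite{BS}.

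\begin{lem}\label{L:tors}
Let $C\subset\PP^1\times\PP^1$ be a geometrically irreducible curve over $\Q$ on which $\xi_1$ and $\xi_2$ have degrees $a,b\ge1$. Suppose that $C$ contains a pair of roots of unity of order $M$, with $\varphi(M)>4ab$. Then $\gcd(a,b)=1$, and $C$ has an equation $\xi_1^b\xi_2^{\pm a}=\pm1$.
\end{lem}

\begin{proof}
Divide the equation of $C$ by one of its monomials, and consider the group generated by the monomials of the result. If this group has rank $1$, irreducibility gives the conclusion. Otherwise let $\chi=(\chi_1,\chi_2)$ be a basis of it, and write the equation as $Q(\chi)=0$. The Laurent polynomial $Q$ is absolutely irreducible, has a nonzero constant term, and its exponents generate $\Z^2$. So the four polynomials $Q(\epsilon\chi)$, with $\epsilon\in\{\pm1\}^2$, are pairwise coprime.

Let $\omega$ be the value of $\chi$ at the given point, and $M'$ its order. If $4\mid M'$, then $\omega$ is conjugate to $\omega^{1+M'/2}=\epsilon\omega$ with $\epsilon\neq(1,1)$; put $Q^*=Q(\epsilon\chi)$. Otherwise $\omega$ is conjugate to $\omega^2$ or to $\omega^{2+M'/2}$, hence to some $\epsilon\omega^2$; put $Q^*=Q(\epsilon\chi^2)$.

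In both cases $Q^*$ is prime to $Q$. Indeed, if $Q$ divided $Q(\epsilon\chi^2)$, so would all four of the coprime polynomials above, which is impossible by degrees. In the variables $\xi_1,\xi_2$, the bidegree of $Q^*$ is at most twice that of $Q$, up to a monomial factor. So $Q^*$ has at most $4ab$ zeros on $C$ with finite nonzero coordinates. But it vanishes at the $\varphi(M)$ conjugates of the given point, a contradiction.
\end{proof}

Put $\kappa_4=3/8$, $\kappa_6=2/9$, $\kappa_8=3\cdot8^{-3/2}$, $\kappa_d=1/d$ for $10\le d\le22$, and $\kappa_d=2/(3d)$ for $d\ge24$.

\begin{prop}\label{P:same}
For $n,n'\in I_d$, the equation $\Phi_n(x,y)=\Phi_{n'}(u,v)$ has $O(N^{\kappa_d+\eps})$ nontrivial primitive solutions of value $\le N$.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:orbits} with $g=\ell=e=d$, and note that $\kappa\le\kappa_d$. For an exceptional cone $Z$ of index $j$ we have $a=b\le j$.

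If $a=1$, then by \eqref{div} the curve $C_Z$ is the graph of a map $\gamma$ as in Lemma \ref{L:mob}. A solution on $Z$ then satisfies $(x,y)\in t\,\Gamma_n(u,v)$ with $t\in\Q$ and $t^d=1$, so it is trivial. If $a\ge2$, the cone contributes $O(N^{1/d+\eps})$, which suffices for $d\le22$.

Let $d\ge24$. The curve $C_Z$ meets $E_n\times E_{n'}$, and $\varphi(\operatorname{lcm}(n,n'))\ge d>16$. So Lemma \ref{L:tors} excludes $a=b=2$. The remaining cones have $j\ge3$ and contribute $O(N^{2/(3d)+\eps})$.
\end{proof}

\begin{prop}\label{P:special}
Let $d\ge24$, $n\in I_d$ and $n'\in I_e$. Suppose that $e=3d/2$, or that $e=2d$ and $n'$ is odd. Then $\Phi_n(x,y)=\Phi_{n'}(u,v)$ has $O(N^{3/(4d)})$ solutions of value $\le N$.
\end{prop}

\begin{proof}
Here $g\ge d/2$ and $gde\ge3d^3/4$, so that $\kappa<3/(4d)$. An exceptional cone has $j\ell\ge3d$, unless $e=2d$ and $j=1$. In that case $(a,b)=(2,1)$, and Lemma \ref{L:tors} gives $\xi_1=\pm\xi_2^{\pm2}$ on $C_Z$. By \eqref{div}, the set $E_{n'}$ would be stable under $\xi\mapsto-\xi$, which is false for odd $n'$.

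So there are $O(N^{3/(4d)})$ primitive solutions. Their multiples are accounted for by the sum $\sum_t(N/t^\ell)^{3/(4d)}$, which converges because $\ell\ge2d$.
\end{proof}

\begin{lem}\label{L:lattice}
For $n\in I_d$ and $B\ge1$, the number of $(x,y)\in\Z^2$ with $\Phi_n(x,y)\le B^d$ is $A_nB^2+O(B^{1-1/(2d-1)})$.
\end{lem}

\begin{proof}
The curve $\Phi_n=1$ is smooth and compact, and meets every line with multiplicity at most $d$. For such a curve, the Fourier transform of a smooth density is $O(|\omega|^{-1/d})$ \cite[Chapter VIII, Theorem 2]{St}. By the divergence theorem, the Fourier transform of the region $\Phi_n\le1$ is $O(|\omega|^{-1-1/d})$. Smoothing the dilated region at scale $\rho\le1$ and applying Poisson summation, we get the error $O(B\rho+(B/\rho)^{1-1/d})$. Take $\rho=B^{-1/(2d-1)}$.
\end{proof}

\section{Proof of Theorem \ref{T:size}}\label{S:size}

For squarefree $n\ge2$ and $T>0$, put
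$$S_n(T)=-\sum_{k\mid n}\mu(k)\log(1-\exp(-k/T)),$$
so that $\log\phi_n(\exp(-1/T))=-\mu(n)S_n(T)$. Put also $\beta=1/\pi-1$ and $h(t)=\max\{0,-\cos t\}$. The function $h$ has mean value $1/\pi$.

\subsection{The upper bound}

We first bound $M_n(w)=\sum_{k\mid n,\,k\le w}\mu(k)$. Estimates of this kind are familiar from the work of Hall and Tenenbaum \cite{HT}. We use two results from \cite[Chapter III.4]{T}.

The first is a consequence of the prime number theorem: for $2\le w\le z$ and $\tau\ne0$,
\begin{equation}\label{primes}
\sum_{w<p\le z}\frac{h(\tau\log p)}p=\frac1\pi\log\frac{\log z}{\log w}+O\Bigl(\frac1{|\tau|\log w}+\frac{1+|\tau|}{\exp\sqrt{\log w}}\Bigr).
\end{equation}
The second is Montgomery's form of Hal\'asz's theorem. Applied to $\Pi_n(s)=\prod_{p\mid n}(1-p^{-s})$, it states that, for $w\ge3$,
$$M_n(w)\ll\frac w{\log w}\int_{1/\log w}^1\Bigl(\sum_{k\in\Z}\max_{|\tau-k|\le1/2}\frac{|\Pi_n(1+\alpha+i\tau)|^2}{k^2+1}\Bigr)^{1/2}\frac{d\alpha}\alpha.$$

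For $0<\alpha\le1$ and $z=\exp(1/\alpha)$, Mertens' estimates give
\begin{equation}\label{euler}
\log|\Pi_n(1+\alpha+i\tau)|=-\sum_{p\mid n,\ p\le z}\frac{\cos(\tau\log p)}p+O(1).
\end{equation}
The sum on the right, with its sign, is at most $\sum_{p\le z}h(\tau\log p)/p$. If $|\tau|\le1$, apply \eqref{primes} with $\log w=1/|\tau|$; the primes $p\le w$ contribute nothing. If $|\tau|>1$, take $\log w=\log^2(2+|\tau|)$ and bound the contribution of the primes $p\le w$ trivially. This gives
$$\Pi_n(1+\alpha+i\tau)\ll\alpha^{-1/\pi}\log^2(2+|\tau|),$$
and hence $M_n(w)\ll w(\log2w)^\beta$ for $w\ge1$. By partial summation,
\begin{equation}\label{Sup}
S_n(T)=\int_1^\infty\frac{M_n(w)\,dw}{T(\exp(w/T)-1)}\ll T_1(\log2T_1)^\beta\qquad\text{whenever }T_1\ge\max\{1,T\}.
\end{equation}

Consider a solution of \eqref{eq}. If $|x|=|y|$ or $xy=0$, then $m\ge H^{\varphi(n)}$. Otherwise $m=H^{\varphi(n)}\phi_n(t)$ with $0<|t|\le1-1/H$. The polynomial $\phi_n(-X)$ is again cyclotomic, and $\phi_n(X)=\phi_R(X^{n/R})$ for the radical $R$ of $n$. We may thus assume that $n\ge2$ is squarefree and that $t=\exp(-1/T)$ with $T\le H$. The first assertion now follows from \eqref{Sup}.

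\subsection{The lower bound}

We use a Mellin transform, as Vaughan \cite{V} did for the coefficients of $\phi_n$. Define $T$ by $\exp(-1/T)=1-1/H$, so that $T\sim H$. Put $Q=T^{1/4}$. Let $n_0$ be the product of the primes $p\le Q$ with $\cos(\log p)<0$, and write $S=S_{n_0}$. For $\Re s>0$ we have
$$\int_0^\infty S(u)u^{-s-1}du=\Gamma(s)\zeta(s+1)\Pi_{n_0}(s).$$
Take $s=1+\alpha+i$ with $\alpha=K/\log Q$, where $K\ge1$ is a constant. By \eqref{euler} and \eqref{primes}, the right-hand side has modulus $\gg\alpha^{-1/\pi}$, uniformly in $K$. On the left, the range $u<1$ contributes $O(1)$. By \eqref{Sup}, the range $u>Q$ contributes $O(\alpha^{-1/\pi}\exp(-K))$. Fixing $K$ large enough, we obtain
$$\int_1^Q|S(u)|\,u^{-2}du\gg(\log T)^{1/\pi}.$$
Since $S(u)\ll u$ and $S'(u)\ll1$ for $u\ge1$, the prime number theorem gives
$$\sum_{T/Q<p\le T}|S(T/p)|=\int_{T/Q}^T|S(T/w)|\frac{dw}{\log w}+O\Bigl(\frac T{\log^2T}\Bigr)\gg T(\log T)^\beta.$$

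Choose a set $\cP$ of these primes on which $S(T/p)$ has constant sign and which carries at least half of the sum. Put $n_1=n_0\prod_{p\in\cP}p$. A divisor of $n_1$ with two prime factors in $\cP$ exceeds $T^{3/2}$, so
$$S_{n_1}(T)=S(T)-\sum_{p\in\cP}S(T/p)+O(1).$$
Hence $|S_n(T)|\gg T(\log T)^\beta$ for $n=n_0$ or for $n=n_1$. Multiplying $n$ by one or two primes larger than $T^2$ changes $S_n(T)$ by $O(1)$, and allows us to give $\mu(n)$ the sign of $S_n(T)$. For these infinitely many $n$ we have $-\log\phi_n(1-1/H)\gg H(\log H)^\beta$, as required. \qed

\section{Proof of Theorems \ref{T:main} and \ref{T:two} and of Corollary \ref{C}}

\subsection{Forms of the same degree}

Let $d\ge4$. For $I\subset I_d$, let $\mathcal S(I)$ be the set of positive values of the forms $\Phi_n$ with $n\in I$, and let $\mathcal S(I;N)$ be the number of those which are $\le N$.

A \emph{class} consists of an index $n\in I$ and a $\Gamma_n$-orbit in $\Z^2\setminus\{0\}$. An orbit has $1/w_n$ elements, except for the orbits of the multiples of two primitive points, which have half as many. These two points are $(1,1)$ and $(1,-1)$ if $n$ is odd, and $(1,1)$ and $(1,0)$ if $4\mid n$. In both cases their values are $\phi_n(1)$ and $1$. By Lemma \ref{L:lattice}, the number of classes of value $\le N$ is therefore
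\begin{equation}\label{classes}
N^{2/d}\sum_{n\in I}w_nA_n+\frac{N^{1/d}}2\sum_{n\in I}\bigl(1+\phi_n(1)^{-1/d}\bigr)+O\bigl(N^{1/d-1/(2d^2)}\bigr).
\end{equation}
Two distinct classes with the same value give a nontrivial solution. Summing the bound of Proposition \ref{P:same} over the multiples of the primitive solutions, we get
\begin{equation}\label{rough}
\mathcal S(I;N)=N^{2/d}\sum_{n\in I}w_nA_n+O\bigl(N^{\max\{\kappa_d,1/d\}+\eps}\bigr).
\end{equation}

Now let $d\ge24$ and $I=I_d$. Enumerate the classes of primitive points as $P_1,P_2,\dots$, with values $m_1,m_2,\dots$. Every class is $kP_i$ for a unique pair $(i,k)$ of positive integers. Call it \emph{redundant} if its value $m_ik^d$ is also the value of some $k'P_j$ with $j<i$. Then $\mathcal S(I_d;N)$ is the number of non-redundant classes of value $\le N$.

Consider the pairs $j<i$ for which $(m_i/m_j)^{1/d}$ is rational. Let $k_{ij}$ be its denominator, and put $m_{ij}=m_ik_{ij}^d$. The class $kP_i$ is redundant exactly when $k$ is a multiple of one of the finitely many $k_{ij}$. Let $\rho_i$ be the density of the set of such $k$.

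Each pair $(i,j)$ gives its own nontrivial primitive solution, of value $m_{ij}$. By Proposition \ref{P:same}, for $T\ge1$,
\begin{equation}\label{pairs}
\#\{(i,j):m_{ij}\le T^d\}\ll T^{3/4},\qquad\text{hence}\qquad\sum_{m_{ij}>T^d}m_{ij}^{-1/d}\ll T^{-1/4}.
\end{equation}
As $\rho_im_i^{-1/d}\le\sum_jm_{ij}^{-1/d}$, the series $\sum_i\rho_im_i^{-1/d}$ converges.

\begin{lem}\label{L:red}
The number of redundant classes of value $\le N$ is
$$N^{1/d}\sum_i\rho_im_i^{-1/d}+O\Bigl(N^{1/d}\exp\Bigl(-\tfrac16\sqrt{(\log N)/d}\Bigr)\Bigr).$$
\end{lem}

\begin{proof}
Define $T$ by $(\log T)^2=(\log N)/(2d)$. By \eqref{pairs}, discarding the pairs with $m_{ij}>T^d$ changes both the count and the main term by $O(N^{1/d}T^{-1/4})$. There remain $O(T)$ indices $i$. For each of them we must count the $k\le K=(N/m_i)^{1/d}$ which are multiples of some element of a set contained in $[1,T]$.

Write the characteristic function of these multiples as $\sum_{r\mid k}c(r)$. By M\"obius inversion, $|c(r)|$ is at most the number $\tau(r)$ of divisors of $r$. Also $c(r)=0$ unless all prime factors of $r$ are $\le T$. The count is $\sum_rc(r)\lfloor K/r\rfloor$, and the density is $\sum_rc(r)/r$. With $\sigma=1-1/\log T$, the error is at most
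$$\sum_r|c(r)|\Bigl(\frac Kr\Bigr)^\sigma\le N^{\sigma/d}\prod_{p\le T}(1-p^{-\sigma})^{-2}\ll N^{1/d}T^{-2}(\log T)^6.$$
The total error is thus $O(N^{1/d}T^{-1/4})$, and $4\sqrt2<6$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} and of Corollary \ref{C}}

For a finite set of indices $n$, the condition $H\ge2$ affects only $O(1)$ values of $m$, and we may ignore it.

Let $d\le22$. By \eqref{tail}, the forms of degree $\ge2d$ contribute $O(N^{1/d})$, and $1/d<\theta_d$. For $d\le e<2d$, the error in \eqref{rough} for $\mathcal S(I_e;N)$ is $O(N^{\theta_d+\eps})$. If $d\le e_1<e_2<2d$ are totients, then $\operatorname{lcm}(e_1,e_2)\ge3e_1\ge3d$ and $e_1e_2\ge dd^\dag$. By Theorem \ref{T:common}, the set $\mathcal S(I_{e_1})\cap\mathcal S(I_{e_2})$ has $O(N^{\theta_d+\eps})$ elements up to $N$. Part (ii) follows by inclusion and exclusion.

Let $d\ge24$. By \eqref{tail}, the forms of degree $>2d$ contribute $O(N^{2/(2d+1)})$. If $n\in I_{2d}$ and $4\mid n$, then $\Phi_n(X,Y)=\Phi_{n/2}(X^2,Y^2)$ and $\varphi(n/2)=d$, so $\Phi_n$ brings no new values. We may therefore replace $I_{2d}$ by the set $I^*$ of its odd elements.

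We claim that any two of the sets $\mathcal S(I_e)$, for $d\le e<2d$, and $\mathcal S(I^*)$ have $O(N^{1/d-c})$ common elements up to $N$, for some $c>0$. Let $e_1<e_2$ be the two degrees. If $(e_1,e_2)$ is $(d,3d/2)$ or $(d,2d)$, this is Proposition \ref{P:special}. Otherwise $\operatorname{lcm}(e_1,e_2)>3d$. Moreover $(d^\dag)^2>27d$, because $24^\dag=28$ and $(d+2)^2>27d$ for $d\ge28$. Hence $3(e_1e_2)^{-2/3}<1/d$, and Theorem \ref{T:common} proves the claim.

It remains to add up the counting functions of these sets. We use \eqref{rough} for the degrees $>d$, and \eqref{classes} with Lemma \ref{L:red} for the degree $d$. This gives (i), with
\begin{equation}\label{Dd}
D_d=\frac14\sum_{\substack{\varphi(n)=2d\\ n\text{ odd}}}A_n+\frac12\sum_{n\in I_d}\bigl(1+\phi_n(1)^{-1/d}\bigr)-\sum_i\rho_im_i^{-1/d}.
\end{equation}
Every error term other than that of Lemma \ref{L:red} saves a power of $N$.

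Finally, $d^\dag<2d$ by Bertrand's postulate, and $\theta_d<2/d^\dag$ for $6\le d\le22$ by Table 1. Corollary \ref{C} follows. \qed

\subsection{Proof of Theorem \ref{T:two}}

For $\Re s>1/2$, put
\begin{align*}
Z_3(s)&=\frac{\zeta(s)L(s,\chi_{-3})}{1-3^{-s}}\prod_{p\equiv2\,(3)}(1-p^{-2s})^{-1},\\
Z_4(s)&=\frac{\zeta(s)L(s,\chi_{-4})}{1-2^{-s}}\prod_{p\equiv3\,(4)}(1-p^{-2s})^{-1},\\
Z_{12}(s)&=\frac{\zeta(s)L(s,\chi_{-3})L(s,\chi_{-4})L(s,\chi_{12})}{(1-4^{-s})^3(1-9^{-s})^3}\prod_{p\equiv5,7,11\,(12)}(1-p^{-2s})^{-2},
\end{align*}
and, for $1/2<\sigma<1$,
\begin{equation}\label{psi}
\psi(\sigma)=\frac1{\pi\sigma}\Bigl(|Z_3(\sigma)|^{1/2}+|Z_4(\sigma)|^{1/2}-\frac1{\sqrt2}|Z_{12}(\sigma)|^{1/4}\Bigr).
\end{equation}
This function is integrable, being $O((\sigma-\frac12)^{-1/2}(1-\sigma)^{-1/2})$.

By \cite[\S6]{FLW}, the integers represented by $\Phi_3$ or $\Phi_4$ have the Dirichlet series $Z_3^{1/2}+Z_4^{1/2}-Z_{12}^{1/4}$. By \eqref{tail}, the other forms contribute $O(N^{1/2})$, and $\Theta\ge1/2$. The theorem is trivial if $\Theta=1$, so let $\Theta<\sigma_0<1$.

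The series continues holomorphically to the half-plane $\Re s>\Theta$ cut along $(\Theta,1]$. It is $O(|\Im s|^\eps)$ for $\Re s\ge\sigma_0$ and $|\Im s|\ge1$, by Littlewood's argument \cite[\S14.2]{Ti}. Apply Perron's formula truncated at height $N$, and move the contour to $\Re s=\sigma_0$, going round the cut. The truncation and the parts of the contour away from the cut contribute $O(N^{\sigma_0+\eps})$.

Each $Z_k$ has a simple pole at $1$. So, for $\lambda\in\{1/2,1/4\}$, the loop integral of $Z_k^\lambda$ equals
$$\frac{\sin\pi\lambda}\pi\int_{\sigma_0}^1|Z_k(\sigma)|^\lambda N^\sigma\frac{d\sigma}\sigma.$$
Extending the integrals to $1/2$ costs $O(N^{\sigma_0})$. Taking $\sigma_0$ close to $\Theta$ completes the proof. \qed

\section{Numerical computations}

Table 1 compares the error exponent of \cite{FW1} with $\theta_d$, both rounded to four decimals. Its last column gives the number of totients $e\in[d,2d)$ with $2/e>\theta_d$, out of the number of all totients in this interval.

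\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$d$&\cite{FW1}&$\theta_d$&$1/d$&terms obtained\\\hline\hline
4&0.4063&0.3750&0.2500&1 of 2\\
6&0.2500&0.2271&0.1667&2 of 3\\
8&0.2000&0.1616&0.1250&3 of 3\\
10&0.1667&0.1233&0.1000&3 of 4\\
12&0.1250&0.0901&0.0833&5 of 5\\
16&0.1111&0.0688&0.0625&6 of 7\\
18&0.1000&0.0593&0.0556&7 of 7\\
20&0.0909&0.0519&0.0500&7 of 7\\
22&0.0833&0.0459&0.0455&8 of 8\\\hline
\end{tabular}

\medskip{\bf Table 1}
\end{center}

For $d=24$ we have $I_{24}=\{35,39,45,52,56,72,84\}$. None of these is a prime power, so the second term of \eqref{Dd} equals $7$. The points $(1,0)$ and $(1,\pm1)$ give three classes of value $1$ for each of the three odd indices, and two for each of the four even ones. All but at most one of these $17$ classes have $\rho_i=1$.

The odd $n$ with $\varphi(n)=48$ are $65$ and $105$. By \cite[Proposition 4.3]{FLW}, the region $\Phi_n\le1$ lies in a square of side $4/\sqrt3$, so $A_n\le16/3$. Therefore
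$$D_{24}\le\tfrac83+7-16<-6.$$

\end{document}
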